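# The coarse-grained entropy of the Lorentz gas obeys irreversible thermodynamics down to a sharp resolution threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the coarse-grained Gibbs entropy of the planar periodic Lorentz gas with finite horizon satisfies the local entropy balance of irreversible thermodynamics, and we determine how small the cells may be. For a system of size $L$ and cells of side $\delta\to0$, the entropy production converges to $\nabla n\cdot D\nabla n/n$ if and only if $\ln(1/\delta)=o(L^2)$. If $\ln(1/\delta)\sim\lambda\theta L^2$, where $\lambda$ is the Lyapunov exponent, the limit is the same expression delayed by the time $\theta$ and smoothed by diffusion. The entropy current obeys Fick's law on both sides of the threshold. The results cover relaxation and steady states, with density differences of any size.

## I. Introduction

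The periodic Lorentz gas is one of the few mechanical systems in which diffusion has been deduced from the equations of motion. When the horizon is finite, the rescaled trajectories converge to Brownian motion [1,2]. For gases fed through their boundaries, Dolgopyat and Nándori obtained the density profile in a tube [3], and Nándori and Teolis proved local equilibrium of the particle density in a rectangle [4]. For random scatterers at low density, Fick's law was derived by Basile, Nota, Pezzotti, and Pulvirenti [5].

The status of the entropy is less settled. In reply to Cohen and Rondoni [6], Gaspard, Nicolis, and Dorfman [7] argued that each energy shell produces entropy at the rate $D(\nabla n)^2/n$. For periodic scatterers, they combined the diffusion equation with a local Gibbs relation. For the microscopic justification they referred to Dorfman, Gaspard, and Gilbert [8], who expanded the coarse-grained Gibbs entropy formally in the wave number and in the deviation from equilibrium. That calculation extends Gaspard's work on multibaker maps [9], and steady states were studied further in Ref. [10].

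These derivations leave the role of the cell size open. The fine-grained entropy is conserved, so the formula must fail for sufficiently small cells. Gaspard accordingly takes the large-system limit before the cells shrink [9]. In a multibaker model, Gilbert and Dorfman found a result independent of the resolution when the number of refinements is less than the distance to the boundary, that is, for $\ln(1/\delta)$ at most of order $L$ [11]. Rondoni and Cohen objected that the relaxation time of a coarse-grained entropy depends on the cells, whereas a thermodynamic relaxation time does not (Ref. [12], Sec. 4.2).

The aim of this paper is to settle this question for the Lorentz gas itself. We derive the entropy balance of Ref. [7] from Liouville's equation, with an error bound. We show that it survives precisely as long as $\ln(1/\delta)=o(L^2)$, and we compute what replaces it for smaller cells. To our knowledge, neither the threshold and crossover law nor a proof of the balance for this billiard was previously available. The theorems of Refs. [3–5] do not give them, since the entropy is nonlinear in a density that is resolved here on exponentially small scales.

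Section II defines the thermodynamic and coarse-grained balances and states the result. Section III determines the coarse-grained density. Section IV deduces the entropy current and production, and Section V concludes.

## II. The entropy balance of diffusive processes

In this section, we define the two balances to be compared. We set $k_{\rm B}=1$ and take unit speed. Energy distributions are restored in Sec. IV D.

### A. The balance of irreversible thermodynamics

Let $\mathcal O=(t_0,\infty)\times\Omega$, with $t_0=0$ or $t_0=-\infty$. The region $\Omega\subset\mathbb R^2$ is a smooth bounded domain or a strip. If $t_0=0$, it may also be the whole plane. Let $D$ be the diffusion matrix of the gas, given by Eq. (12) below. We consider a density $n(t,x)$ satisfying

$$
\mathcal Ln=0\quad\text{in }\mathcal O,\qquad \mathcal L=-\partial_t+\nabla\cdot D\nabla .
$$

We assume that $n$ extends to $\mathbb R^3$ with a positive lower bound and with bounded continuous derivatives of orders zero to three. Steady states correspond to $t_0=-\infty$ and $n$ independent of time.

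For any $\eta\in C^3(0,\infty)$, the density $s=\eta(n)$ and the current $J=-D\nabla s$ satisfy

$$
\partial_ts+\nabla\cdot J=-\mathcal L\eta(n)=\sigma_0,\qquad
\sigma_0=-\eta''(n)\,\nabla n\cdot D\nabla n. \tag{1}
$$

The entropy is the case $\eta(a)=a-a\ln a$, for which $\sigma_0=\nabla n\cdot D\nabla n/n$. The choice $\eta(a)=a$ gives the particle density and current.

Let $P_\theta$ be the semigroup generated by $\nabla\cdot D\nabla$ in $\Omega$, with absorbing boundary conditions. We define the delayed production

$$
\sigma_\theta(t,\cdot)=
\begin{cases}
P_\theta\,\sigma_0(t-\theta,\cdot),&t-\theta>t_0,\\
0,&\text{otherwise},
\end{cases}
\qquad \sigma_\infty=0. \tag{2}
$$

### B. The coarse-grained balance of the Lorentz gas

The scatterers are disjoint convex bodies with $C^3$ boundaries of positive curvature, such as hard disks. They form a periodic array with finite horizon and a lattice cell of unit area. Each scatterer carries the lattice label $\ell$ of its cell. A phase point is $z=(r,v)$, with $v=(\cos\alpha,\sin\alpha)$. The Liouville measure $\nu$ is normalized to one per lattice cell.

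For a large integer $L$, the macroscopic point $(t,x)$ corresponds to the time $L^2t$ and the position $Lx$. The scatterers with $\ell\notin L\Omega$ are reservoirs. They absorb incoming particles and emit particles with phase-space density $n(t,r/L)$. If $t_0=0$, the initial density is $n(0,r/L)$.

The solution $F(t,z)$ of Liouville's equation is found by following $z$ backward until it meets a reservoir or the initial time, and reading the value of $n$ there. Thus only the initial and boundary data enter $F$. This backward history is almost surely finite, because the central limit theorem excludes permanent confinement to a strip.

We partition phase space by a cubic grid of side $\delta\le1/2$ in $(r_1,r_2,\alpha)$, with $\pi/\delta$ an integer. A bar denotes the $\nu$-average over the cells. We write

$$
\mathcal I(f)=L^{-2}\int dt\int f(t,z)\,d\nu(z).
$$

The coarse-grained entropy density, current, and production are the following distributions on $\mathcal O$:

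$$
\langle s^L,\phi\rangle=\mathcal I\big(\phi\,\eta(\bar F)\big),\qquad
\langle J^L,\chi\rangle=L\,\mathcal I\big(\chi\cdot v\,\eta(\bar F)\big),\qquad
\sigma^L=\partial_ts^L+\nabla\cdot J^L. \tag{3}
$$

Test functions are evaluated at $(t,r/L)$. As in Refs. [8,9], the production is the change of entropy minus the entropy brought in by the flow, here taken instantaneously. It vanishes if $\bar F$ is replaced by $F$.

### C. Comparison of the two balances

Let $\lambda$ be the positive Lyapunov exponent of the flow, and put

$$
\theta_L=\frac{\ln(1/\delta)}{\lambda L^2},\qquad
\varepsilon_L=\delta\ln\frac1\delta+\frac{(\ln L)^{18}}{L}.
$$

**Theorem.** *Let $\phi\in C_c^3(\mathcal O)$ and $\chi\in C_c^2(\mathcal O;\mathbb R^2)$. There is a constant $C$ such that, for all large $L$ and every admissible $\delta$,*

$$
|\langle J^L+D\nabla s^L,\chi\rangle|\le C\varepsilon_L, \tag{4}
$$

$$
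|\langle s^L-\eta(n),\phi\rangle|+|\langle\sigma^L-\sigma_0,\phi\rangle|
+\big|\mathcal I\big(\phi\,(\bar F-n)^2\big)\big|\le C(\varepsilon_L+\theta_L). \tag{5}
$$

*If $L\to\infty$, $\delta\to0$, and $\theta_L\to\theta\in[0,\infty]$, then, in the sense of distributions,*

$$
s^L\to\eta(n)-\int_0^\theta\sigma_w\,dw,\qquad \sigma^L\to\sigma_\theta. \tag{6}
$$

*In particular, suppose that $\eta''<0$, that $\nabla n\not\equiv0$ in $\mathcal O$, and that $\delta\to0$. Then $\sigma^L\to\sigma_0$ if and only if $\ln(1/\delta)=o(L^2)$. The same condition is necessary and sufficient for local equilibrium in the sense that $\mathcal I(\phi\,(\bar F-n)^2)\to0$ for all $\phi$.*

The rest of the paper proves this theorem.

## III. The coarse-grained dynamics of the Lorentz gas

In this section, we show that $\bar F$ is close to the value of $n$ at the last point of the history that the cell resolves. The guiding idea, that a cell loses its memory after a time $\lambda^{-1}\ln(1/\delta)$, goes back to Krylov [13]. To obtain the current, we must locate this time much more precisely, trajectory by trajectory.

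We use the scales

$$
K=2\lceil(\ln L)^3\rceil,\qquad \kappa=e^{-(\ln L)^2}.
$$

A quantity is *negligible*, written $O(L^{-\infty})$, if it is smaller than every power of $1/L$. Polynomially many uniformly negligible terms have a negligible sum. The constants $C$ and $\beta\in(0,1)$ may change from line to line. All estimates are uniform in $\delta$ and on compact subsets of $\mathcal O$.

### A. The Birkhoff map

Let $T$ be the collision map of the infinite periodic gas, modulo the lattice. Its coordinates $\xi$ are the arc length and the reflection angle $\psi$. It preserves an ergodic probability measure with density proportional to $\cos\psi$, whose expectation is denoted by $E$.

For $\xi_j=T^j\xi$, let $q_j$ be the collision point in the plane and $\ell_j$ its lattice label. The *flight variables* of index $j$ are

$$
\Delta_j=q_{j+1}-q_j,\qquad \tau_j=|\Delta_j|,\qquad d_j=q_j-\ell_j .
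$$

They are bounded, $\tau_j\ge\tau_{\min}>0$, and $E\Delta_j=0$. We write $\tau_{\rm m}=E\tau_0$. We use the following known properties, for which Ref. [2] is a general source.

*Singularities.* The grazing collisions and their preimages form a finite union $\mathcal R$ of curves of finite length. On each component of its complement, $T$ is smooth, the next scatterer is fixed, and $\tau_0$ is uniformly Hölder continuous with exponent $1/2$.

*Invariant manifolds.* Let $W^u$ and $W^s$ be the homogeneous unstable and stable manifolds. Let $\mathcal U_k$ and $\mathcal S_k$ be the $\sigma$-algebras with atoms $T^{-k}W^u(\xi_k)$ and $T^{-k}W^s(\xi_k)$. The first increases with $k$ and the second decreases. For two points in the same atom,

$$
|\xi_j-\xi_j'|\le C\beta^{|j-k|}
\qquad(j\le k\text{ for }\mathcal U_k,\quad j\ge k\text{ for }\mathcal S_k). \tag{7}
$$

In these ranges, the two orbits visit the same sequence of scatterers, up to a lattice translation.

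*Mixing.* If $f$ is $\mathcal U_k$-measurable and $g$ is $\mathcal S_{k+m}$-measurable, then

$$
|E(fg)-Ef\,Eg|\le C\beta^m\|f\|_\infty\|g\|_\infty. \tag{8}
$$

This is the pair correlation bound for observables that are dynamically Hölder on unstable and on stable manifolds, respectively [2,14], in the case where both Hölder constants vanish.

By (7), a flight variable of index $j$ is within $C\beta^i$ of a $\mathcal U_{j+i}$-measurable function, and also of an $\mathcal S_{j-i}$-measurable one. Hence (8) persists if $f$ is multiplied by at most two flight variables of index $\le k$, and $g$ by at most two of index $\ge k+m$. We use (8) in this extended form.

*Stretching.* If $c_j$ is the curvature of the scatterer at $q_j$, the curvature of the outgoing unstable wave front obeys

$$
B_{j+1}=\frac{2c_{j+1}}{\cos\psi_{j+1}}+\frac1{\tau_j+1/B_j}. \tag{9}
$$

Put $a_j=\ln(1+\tau_jB_j)$ and $A(i,k)=\sum_{i\le j<k}a_j$. Unstable manifolds have bounded slope, and $T^k$ stretches them by $e^{A(0,k)}$ in the metric given by $\cos\psi$ times arc length. Moreover,

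$$
0<a_{\min}\le a_j\le\ln(C/\cos\psi_j),\qquad Ea_j=\lambda\tau_{\rm m}. \tag{10}
$$

The same factor controls all tangent vectors:

$$
\|d_\xi T^k\|\le C\,e^{A(0,k)}/\cos\psi_k. \tag{11}
$$

Indeed, up to an overall sign, flights and collisions act on the transverse position and velocity deviations by matrices with nonnegative entries. A unit tangent vector is dominated componentwise by $C(1,B_0)$. Its image is therefore dominated by $Ce^{A(0,k)}(1,B_k)$, which gives (11) in Birkhoff coordinates.

*Diffusion.* The Green–Kubo matrix

$$
D=\frac1{\tau_{\rm m}}\Big[\tfrac12E(\Delta_0\otimes\Delta_0)+\sum_{j\ge1}E(\Delta_0\otimes\Delta_j)\Big] \tag{12}
$$

is symmetric by time reversal and is positive definite. Under the Liouville measure on one lattice cell, the path $w\mapsto[r(L^2w)-r(0)]/L$ converges in law to Brownian motion with generator $\nabla\cdot D\nabla$ [1,2].

### B. Diffusion along the histories

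It is convenient to reverse the velocities and set $G(t,r,v)=F(t,r,-v)$. The grid is invariant under this reversal. Replacing $F$ by $G$ in (3) thus preserves $s^L$ and changes the sign of $J^L$. Histories are now forward orbits, along which the macroscopic clock runs backward.

Starting from a collision $(\ell,\xi)$ with clock $t$, we define

$$
t_j=t-L^{-2}\sum_{0\le i<j}\tau_i,\qquad Y_j=(t_j,q_j/L).
$$

The history is the polygonal line through the $Y_j$, ended at the first reservoir or when the clock reaches $t_0$. Let $Z_j=Y_j$ before the end, and let $Z_j$ be the end point afterward. Then $G=n(Z_\infty)$.

The phase point reached after a flight time $u<\tau_0$ has clock $t-u/L^2$. In the coordinates $(t,\ell,\xi,u)$,

$$
\mathcal I(f)=\frac1{\tau_{\rm m}L^2}\sum_\ell\int dt\;E\int_0^{\tau_0}f\,du. \tag{13}
$$

**Lemma 1.** *Fix $(t,\ell)$. Let $W$ have bounded derivatives of orders zero to three, let $0\le k\le m\le2L^3$, and let $f$ be $\mathcal U_k$-measurable with $|f|\le C$. Then*

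$$
\big|E\,f\,[W(Z_m)-W(Z_k)]\big|
\le C\Big(\frac{m-k}{L^2}\sup_{\mathcal O}|\mathcal LW|+\frac{K^2}{L}\Big)E|f|+O(L^{-\infty}). \tag{14}
$$

*Furthermore, $Z_{L^3}=Z_\infty$ outside a set of negligible probability.*

*Proof.* We use the time-shift device of the martingale method for billiards [15]. Put $Y_j^*=(E(t_j|\mathcal U_j),\ell_j/L)$, which is $\mathcal U_j$-measurable. By (7), its clock differs from $t_j$ by $O(L^{-2})$. The stopping time $\rho=\min\{j:Y_j^*\notin\mathcal O\}$ is therefore within a bounded number of collisions of the end of the history. Telescoping gives

$$
W(Z_m)-W(Z_k)=\sum_{j=k}^{m-1}1_{j<\rho}\,[W(Y_{j+K+1})-W(Y_{j+K})]+O(K/L).
$$

With $i=j+K$ and all derivatives evaluated at $Y_j^*$, the bracket equals

$$
\frac{\Delta_i\cdot\nabla W}{L}
+\frac1{L^2}\Big[-\tau_i\partial_tW+\Delta_i\cdot(\nabla\nabla W)\Big(d_j+\sum_{h=j}^{i-1}\Delta_h+\tfrac12\Delta_i\Big)\Big]+O(K^2/L^3).
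$$

Let $f'$ be bounded and $\mathcal U_j$-measurable. By (8), the following hold up to negligible errors:

$$
E(f'\Delta_i)=0,\qquad E(f'd_j\otimes\Delta_i)=0,\qquad E(f'\tau_i)=\tau_{\rm m}Ef',
$$

$$
E(f'\Delta_h\otimes\Delta_i)=Ef'\,E(\Delta_h\otimes\Delta_i)\qquad(j\le h\le i).
$$

For the last identity, we use the gap between $j$ and $h$ if $h-j\ge K/2$. Otherwise $i-h>K/2$, and both sides are negligible. With (12), we obtain

$$
\begin{aligned}
E\,f\,[W(Z_m)-W(Z_k)]={}&\frac{\tau_{\rm m}}{L^2}\sum_{j=k}^{m-1}E\Big(f\,1_{j<\rho}\big[\mathcal LW(Y_j^*)+O(K^2/L)\big]\Big)\\
&+O(K/L)\,E|f|+O(L^{-\infty}).
\end{aligned}\tag{15}
$$

We claim that

$$
\sum_{j=k}^{m-1}E(|f|\,1_{j<\rho})\le C_1L^2E|f|+O(L^{-\infty}). \tag{16}
$$

If $t_0=0$, this holds because $\rho\le CL^2$. Otherwise $\Omega$ lies in a strip. We then apply (15) to $|f|$ and to a function $W$ with $\mathcal LW=1$ in $\mathcal O$, namely a quadratic in the transverse coordinate, cut off outside the strip. This proves (16), and (14) follows.

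Finally, take $f=1_{k<\rho}$ and $m-k=\lceil2C_1L^2\rceil$ in (16). The survival probability is at least halved over each such block, up to a negligible error. Hence $\rho>L^3/2$ has negligible probability. ∎

### C. The memory of a phase-space cell

We first work with the refined grid of side

$$
\delta_*=\delta\big/\lceil\delta e^{K^2}\rceil .
$$

Either $\delta_*=\delta\le e^{-K^2}$, or $\frac12e^{-K^2}\le\delta_*\le e^{-K^2}$. By Fubini's theorem, we can choose a number $b$ with

$$
\ln(1/\delta_*)-K^2\le b\le\ln(1/\delta_*)-K^2+1
$$

such that the event $\min_{2K\le j\le L^3}|A(2K,j)-b|\le\kappa$ has probability at most $2\kappa L^3$. The *memory* of $\xi$ is

$$
N(\xi)=\min\big(L^3,\ \min\{j\ge2K:A(2K,j)\ge b\}\big). \tag{17}
$$

The first $2K$ collisions are left out of the sum so that $N$ decouples from the present velocity.

We call $\xi$ *regular* if it lies outside the event just mentioned and $\operatorname{dist}(\xi_j,\mathcal R)\ge\kappa$ for $0\le j\le2L^3$. The other points have probability $O(\kappa L^3)$, which is negligible. We say that $\xi'$ *follows* $\xi$ on $[i,k]$ if $|\xi_j-\xi_j'|\le\kappa^4$ for $i\le j\le k$. For regular $\xi$ and $k\le 2L^3$, the two orbits then have the same itinerary on that interval.

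**Lemma 2.** *Let $\xi$ be regular and $k=N(\xi)$. Up to null sets:*

*(a) All points within $\delta_*/\kappa^2$ of $\xi$ follow $\xi$ on $[0,k]$ and have memory $k$.*

*(b) The same holds on the atom of $\mathcal U_{k+K^3}$ containing $\xi$. If $k<L^3$, this atom has diameter at most $\kappa\delta_*$.*

*(c) The memory is constant on the atom of $\mathcal S_K$ containing $\xi$.*

*Proof.* Suppose that $\xi'$ follows $\xi$ on $[i,k]$. The first term in (9) differs between the two orbits by $O(\kappa^2)$. The second term is bounded by $1/\tau_{\min}$ and is Lipschitz in $\tau_j$. Its derivative in $B_j$ is at most $e^{-2a_{\min}}<1$. Therefore

$$
|a_j(\xi)-a_j(\xi')|\le C(\kappa^2+\beta^{j-i}),\qquad i\le j<k. \tag{18}
$$

If $i\le3K/2$, the sums $A(2K,j)$ with $j\le k$ differ by at most $CL^3\kappa^2<\kappa$. Regularity then gives $N(\xi')=k$. Together with (7), this proves (c) and the first assertion of (b).

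If $k<L^3$, then $A(0,k)\ge b$ on the atom in (b), and its image under $T^k$ has length at most $C\beta^{K^3}$. Its own length is thus at most

$$
C\kappa^{-1}e^{-b}\beta^{K^3}\le C\kappa^{-1}e^{K^2}\beta^{K^3}\delta_*\le\kappa\delta_* .
$$

For (a), consider the largest open ball about $\xi$, of radius at most $\delta_*/\kappa^2$, whose points all follow $\xi$ on $[0,k]$. By (10) and (17),

$$
A(0,k)(\xi)\le b+(2K+1)\ln(C/\kappa).
$$

By (18), the same bound holds almost everywhere on the ball, up to an additive constant. Equation (11) then shows that its images under $T^j$, $j\le k$, have diameter at most

$$
e^{-K^2}(C/\kappa)^{2K+4}\ll\kappa^4.
$$

These images stay away from $\mathcal R$. By continuity, the ball could be enlarged if its radius were less than $\delta_*/\kappa^2$. This proves (a). ∎

### D. The coarse-grained density

We define two functions that are constant along each flight:

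$$
U=n(Z_N),\qquad H=\eta(U)+\eta'(U)(G-U). \tag{19}
$$

The norms $\|\cdot\|_p$ refer to $\mathcal I$, restricted to an arbitrary fixed compact set $\Gamma\subset\mathcal O$.

**Lemma 3.** *For every $\delta$,*

$$
\|\bar G-U\|_2\le CK^3/L,\qquad \|\eta(\bar G)-\bar H\|_1\le CK^6/L^2. \tag{20}
$$

*Proof.* A tilde denotes the average over the $\delta_*$-cells. Call a phase point regular if $\xi$ is regular, $\kappa\le u\le\tau_0-\kappa$, and its distance from the planes of the refined grid is at least $\sqrt\kappa\,\delta_*$. The other phase points have negligible measure.

We first show that $U$ is almost constant on the cells. The map $(\xi,u)\mapsto z$ has bounded derivative and Jacobian $\cos\psi$. On the ball of radius $\kappa^3$ about a regular point, Hölder continuity preserves $0<u<\tau_0$, and the inverse derivative is $O(1/\kappa)$. The whole cell of a regular point therefore has coordinates within $C\delta_*/\kappa$ of $(\xi,u)$.

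By Lemma 2(a), the histories issued from this cell have the same memory $N$ and the same scatterers up to collision $N$. Their collision points and clocks differ negligibly. Hence $U$ has negligible oscillation on every cell that contains a regular point.

Next, let $g=\tilde G-\tilde U$ on the cells that meet $\Gamma$ at the given time, and $g=0$ elsewhere. Then

$$
\mathcal I(g^2)=\mathcal I\big(g\,(G-U)\big).
$$

In (13), fix $t,\ell,u$ and put $g_k=g\,1_{u<\tau_0}1_{N=k}$. The term $k=L^3$ contributes negligibly, by Lemma 1. For $k<L^3$, let $f_k=E(g_k|\mathcal U_{k+K^3})$.

By Lemma 2(b), $g_k$ is constant on every atom containing a regular phase point at which $g_k\ne0$. Indeed, that atom has constant memory and stays inside one cell. Thus

$$
E|g_k-f_k|\le2E(|g_k|\,1_{\rm irregular}),
$$

and we may replace $g_k$ by $f_k$ at a negligible total cost. Since $n(Z_k)=n(Z_{k+K^3})+O(K^3/L)$ and $\mathcal Ln=0$, Lemma 1 with $m=2L^3$ gives

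$$
\big|E\,f_k\,[G-n(Z_k)]\big|\le CK^3L^{-1}E|g_k|+O(L^{-\infty}).
$$

Summing and integrating, we find $\mathcal I(g^2)\le CK^3L^{-1}\mathcal I(|g|)+O(L^{-\infty})$. The Cauchy–Schwarz inequality yields $\|\tilde G-U\|_2\le CK^3/L$.

Up to a negligible error, $\tilde H=\eta(U)+\eta'(U)(\tilde G-U)$. By Taylor's formula,

$$
\|\eta(\tilde G)-\tilde H\|_1\le CK^6/L^2. \tag{21}
$$

This proves the lemma if $\delta_*=\delta$.

If $\delta_*<\delta$, then $b\le2$, so that $N\le2K+C$ and $U=n+O(K/L)$. Since $n$ varies by $O(1/L)$ on a cell, both $\tilde G$ and $\bar G$ are within $CK^3/L$ of $n$ in $\|\cdot\|_2$. This gives the first bound in (20). For the second, average (21) over the $\delta$-cells and expand $\eta(\tilde G)$ about $\bar G$. The linear term has zero cell average, and the remainder is $O(K^6/L^2)$ in $\|\cdot\|_1$. ∎

## IV. The irreversible thermodynamics of the Lorentz gas at finite resolution

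In this section, we deduce the entropy balance from Lemma 3. The current in (3) carries a factor $L$. The second bound in (20) is small enough to survive this factor, which is the reason for introducing $H$.

### A. Fick's law for the entropy current

Each cell is the product of a spatial set and an angular interval. Hence $\overline{\chi\cdot v}=\bar\chi\cdot\bar v$, where $\bar v$ depends only on $\alpha$ and $\bar\chi=\chi+O(\delta/L)$. By (20),

$$
L\,\mathcal I\big(\chi\cdot v\,\eta(\bar G)\big)=L\,\mathcal I(\chi\cdot\bar v\,H)+O(\delta+K^6/L). \tag{22}
$$

Put $\Delta_0^\delta=\tau_0\bar v$. Then $E\Delta_0^\delta=0$ and $|\Delta_0^\delta-\Delta_0|\le C\delta$. The total variation of $\bar v$ is bounded uniformly in $\delta$, and $\alpha$ has a bounded probability density. By (7), it follows that

$$
E\big|\Delta_0^\delta-E(\Delta_0^\delta|\mathcal U_i)\big|\le C\beta^i .
$$

We may therefore use $\Delta_0^\delta$ as a flight variable of index zero in the first factor of (8). Let $D^\delta$ be the matrix (12) with the first factor $\Delta_0$ replaced by $\Delta_0^\delta$. Then

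$$
|D^\delta-D|\le C\sum_{j\ge0}\min(\delta,\beta^j)\le C\delta\ln(1/\delta). \tag{23}
$$

In (13), we now change variables from $(t,\ell)$ to $(t',\ell')=(t_{2K},\ell_{2K})$. At fixed $\xi$, this is a translation. Near the support of $\chi$, no history ends during the first $2K$ collisions.

At fixed $(t',\ell')$, the function $H$ depends only on $N$ and on the history after collision $2K$. On the $\mathcal S_K$-atom of a regular point, $N$ is constant by Lemma 2(c). By (7), the collision points from index $2K$ onward differ by $O(\beta^K)$ in total. Thus $H$ is $\mathcal S_K$-measurable up to a negligible mean error.

The midpoint of the first flight is $\ell'+p$, where

$$
p=d_{2K}-\tfrac12\Delta_0-\sum_{j=1}^{2K-1}\Delta_j .
$$

Expanding $\chi$ about $(t',\ell'/L)$, we get

$$
\int_0^{\tau_0}\chi\cdot\bar v\,du=\Delta_0^\delta\cdot\chi+L^{-1}\Delta_0^\delta\cdot(p\cdot\nabla)\chi+O(K^2/L^2).
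$$

By (8), $E(H\Delta_0^\delta)$ and $E(H\Delta_0^\delta\otimes d_{2K})$ are negligible. Also,

$$
E(H\Delta_0^\delta\otimes\Delta_j)=EH\;E(\Delta_0^\delta\otimes\Delta_j)+O(L^{-\infty}).
$$

For $j\le K/2$, this uses the gap between $j$ and $K$. For $j>K/2$, both sides are negligible because of the gap between $0$ and $K/2$. Consequently,

$$
L\,\mathcal I(\chi\cdot\bar v\,H)=-L^{-2}\sum_{\ell'}\int dt'\;\sum_{i,j}D^\delta_{ij}\,\partial_j\chi_i\;EH+O(K^2/L). \tag{24}
$$

The same argument with $\tau_0$ in place of $\Delta_0^\delta$ gives, for $\phi\in C_c^1(\mathcal O)$,

$$
L^{-2}\sum_{\ell'}\int dt'\,\phi\;EH=\mathcal I(\phi H)+O(K/L)=\langle s^L,\phi\rangle+O(K/L), \tag{25}
$$

where the last step uses (20). We combine (22)–(25) and undo the reversal of velocities:

$$
\langle J^L,\chi\rangle=\langle s^L,\nabla\cdot D\chi\rangle+O(\varepsilon_L).
$$

This is Eq. (4). With $\chi=\nabla\phi$, it implies

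$$
\langle\sigma^L+\mathcal Ls^L,\phi\rangle=O(\varepsilon_L). \tag{26}
$$

Fick's law thus holds for the entropy current however small the cells are. It remains to identify the entropy density.

### B. Local equilibrium and entropy production

Let $W=\eta(n)$ and $\phi\in C_c^1(\mathcal O)$. By (13) and (20),

$$
\langle s^L,\phi\rangle=L^{-2}\sum_\ell\int dt\;\phi(t,\ell/L)\,\frac{E[\tau_0W(Z_N)]}{\tau_{\rm m}}+O(K^3/L). \tag{27}
$$

By (10), $N\le N_1$ for an integer $N_1\le\min\{L^3,\,2K+C\ln(1/\delta)\}$. With $m=N_1+K^3$, we write

$$
E\,\tau_0[W(Z_N)-W(Z_0)]=E\,\tau_0[W(Z_m)-W(Z_0)]-\sum_kE\,\tau_01_{N=k}[W(Z_m)-W(Z_k)].
$$

Up to negligible mean errors, $\tau_0$ is $\mathcal U_{K^3}$-measurable, and $\tau_01_{N=k}$ is $\mathcal U_{k+K^3}$-measurable by Lemma 2(b). We advance the lower indices by $K^3$, at a total cost $O(K^3/L)$, and apply Lemma 1. Since the weights $\tau_01_{N=k}$ sum to $\tau_0$, this gives

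$$
|\langle s^L-\eta(n),\phi\rangle|\le C(\theta_L+K^3/L). \tag{28}
$$

The bound on $\sigma^L-\sigma_0$ follows from (1), (26), and (28). To bound $\mathcal I(\phi(\bar F-n)^2)$, we expand the square and apply (28) with $\eta(a)=a^2,\ a,\ 1$ and the test functions $\phi,\ \phi n,\ \phi n^2$. This completes the proof of Eq. (5).

The local Gibbs relation used in Ref. [7] is therefore a consequence of the dynamics whenever $\ln(1/\delta)=o(L^2)$.

### C. The crossover to reversible behavior

Suppose now that $\delta\to0$ and $\theta_L\to\theta$. We first show that

$$
t-t_N\to\theta\quad\text{in probability}. \tag{29}
$$

For $\theta=0$, this follows from $N\le N_1$. For $0<\theta<\infty$, we have $b/L^2\to\lambda\theta$. Stationarity and the ergodic theorem for $a_j$ give $N/L^2\to\theta/\tau_{\rm m}$ in probability, and the ergodic theorem for $\tau_j$ gives (29). For $\theta=\infty$, the same argument gives $N/L^2\to\infty$, and we use $\tau_j\ge\tau_{\min}$.

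Let $\ell/L\to x\in\Omega$. The weight $\tau_0/\tau_{\rm m}$ in (27) corresponds to the Liouville measure, so the rescaled path converges in law to a Brownian motion $X$ starting from $x$. Let $\zeta$ be the minimum of $t-t_0$ and the exit time of $X$ from $\Omega$. It has finite mean.

The history cannot meet a reservoir before it comes within $C/L$ of the boundary. It has met one by the time it is farther than $C/L$ outside $\Omega$. Since $X$ almost surely enters the exterior immediately upon reaching the boundary, the path and the duration of the history converge jointly to $X$ and $\zeta$. By (27), (29), and dominated convergence, $s^L$ tends to

$$
s_\theta(t,x)=\mathbb E_x\,\eta\big(n(t-\theta\wedge\zeta,\,X_{\theta\wedge\zeta})\big).
$$

Definition (2) can be written as $\sigma_w(t,x)=\mathbb E_x[\sigma_0(t-w,X_w)\,1_{w<\zeta}]$. Itô's formula and (1) therefore give

$$
s_\theta=\eta(n)-\int_0^\theta\sigma_w\,dw. \tag{30}
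$$

By the symmetry of $P_w$,

$$
\langle\sigma_w,\phi\rangle=\int_{\mathcal O}\sigma_0(t,x)\,[P_w\phi(t+w,\cdot)](x)\,dt\,dx.
$$

Differentiating in $w$ shows that $\partial_w\sigma_w=\mathcal L\sigma_w$ as distributions. Also, $\sigma_w\to0$ as $w\to\infty$, because $\zeta$ is finite. Equations (26) and (30) now yield

$$
\sigma^L\to-\mathcal Ls_\theta=\sigma_0+(\sigma_\theta-\sigma_0)=\sigma_\theta,
$$

which proves Eq. (6).

It remains to prove that the threshold is sharp. Suppose that $\theta_L$ does not tend to zero, and pass to a subsequence with $\theta_L\to\theta>0$. If $\sigma_\theta=\sigma_0$, the semigroup property gives $\sigma_0=\sigma_{k\theta}\to0$ as $k\to\infty$. This is impossible when $\eta''<0$ and $\nabla n\not\equiv0$. Likewise, Eq. (30) for $\eta(a)=a^2$ and $\eta(a)=a$ gives

$$
\mathcal I\big(\phi(\bar F-n)^2\big)\to2\int_{\mathcal O}\phi\;\mathbb E_x\!\int_0^{\theta\wedge\zeta}(\nabla n\cdot D\nabla n)(t-w,X_w)\,dw\;dt\,dx.
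$$

This limit is positive for a suitable $\phi\ge0$, so local equilibrium fails as well. The theorem is proved. ∎

### D. Energy distributions, relaxation, and the Lorentz slab

As in Ref. [7], a gas with a distribution of energies can be treated as a mixture labeled by the conserved energy $\epsilon$. At speed $v(\epsilon)$, the diffusion matrix is $D(\epsilon)=v(\epsilon)D$ and the Lyapunov exponent is $v(\epsilon)\lambda$. Suppose that the speeds lie in a compact subset of $(0,\infty)$ and that the densities $f(t,x,\epsilon)$ satisfy our assumptions uniformly. We rescale time on each shell and use dominated convergence. The total entropy production then tends to

$$
\int d\epsilon\;1_{\{t-\theta/v(\epsilon)>t_0\}}\;
P_\theta\!\left[\frac{\nabla f\cdot D(\epsilon)\nabla f}{f}\Big(t-\frac{\theta}{v(\epsilon)},\,\cdot\,,\epsilon\Big)\right]. \tag{31}
$$

For $\theta=0$ and isotropic $D$, this is the central formula $\int d\epsilon\,D(\epsilon)(\nabla f)^2/f$ of Ref. [7].

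Consider next the relaxation of a spatially periodic profile in the plane, at unit speed. The semigroup preserves integrals over a period. If $S(t)$ is the thermodynamic entropy per period, Eq. (30) shows that the limiting coarse-grained entropy per period is

$$
S_\theta(t)=S\big(\max(t-\theta,0)\big). \tag{32}
$$

The dependence on the cells pointed out by Rondoni and Cohen [12] is thus a pure delay, equal to $\lambda^{-1}\ln(1/\delta)$ in microscopic units. The relaxation curve is otherwise unchanged.

Finally, consider the steady state of a slab, with $n=n_-+(n_+-n_-)x_1$ for $0<x_1<1$. Here $\sigma_0=D_{11}(n_+-n_-)^2/n$, and

$$
\sigma_\theta(x_1)=2\sum_{k\ge1}e^{-\pi^2k^2D_{11}\theta}\sin(k\pi x_1)\int_0^1\sigma_0(y)\sin(k\pi y)\,dy. \tag{33}
$$

As the cells shrink, the production first disappears in boundary layers of width of order $\sqrt\theta$. For large $\theta$, it decays everywhere as $e^{-\pi^2D_{11}\theta}$.

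## V. Conclusions

We have derived the local entropy balance of the periodic Lorentz gas from its reversible dynamics, at fixed scatterer density and without expanding about global equilibrium. For shrinking cells, the limiting entropy density, current, and production take their thermodynamic values whenever $\ln(1/\delta)=o(L^2)$. This range includes all cells that shrink as a power of the system size, and even cells of side $e^{-L}$.

The range cannot be enlarged. Smaller cells resolve a macroscopic part of each history, so that local equilibrium fails and the production becomes $\sigma_\theta$. This quantity remains nonnegative and interpolates between the thermodynamic value at $\theta=0$ and Liouville's conservation law at $\theta=\infty$.

The proof concerns planar hard scatterers with finite horizon and smooth positive profiles, with initial and reservoir data in local equilibrium. The convergence is that of macroscopic space-time averages, and we make no claim about the pointwise sign of $\sigma^L$ at finite $L$.
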